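# Symmetry, uniqueness and symmetry breaking for partially hinged composite plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the densities that minimize the first eigenvalue of a rectangular plate with two hinged and two free edges. For all parameters, every optimal eigenfunction is symmetric and strictly concave in the longitudinal direction. This eliminates both asymmetric alternatives in a theorem of Berchio and Falocchi. For narrow plates we prove uniqueness and their full conjecture, under explicit conditions. We also show that transversal symmetry is broken, and the conjecture fails, once the width exceeds a constant multiple of the volume fraction of the heavy material. The main tool is a representation of the Green function as a positive mixture of heat kernels.

## 1. Setting and results

Let $I=(-\ell,\ell)$, $\Omega=(0,\pi)\times I$, $\sigma\in(-1,1)$ and $\mu=1-\sigma$. On the space $H=\{u\in H^2(\Omega):u=0\text{ for }x=0,\pi\}$ put
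$$E(u,v)=\int_\Omega u_{xx}v_{xx}+u_{yy}v_{yy}+\sigma(u_{xx}v_{yy}+u_{yy}v_{xx})+2\mu\,u_{xy}v_{xy}.$$
Then
$$E(u):=E(u,u)\ge(1-|\sigma|)\int_\Omega u_{xx}^2+2u_{xy}^2+u_{yy}^2,\tag{1}$$
so $E$ is coercive on $H$. We write $u=\mathcal Gf$ if $E(u,v)=\int fv$ for all $v\in H$. This is the weak form of $\Delta^2u=f$ with hinged edges $x=0,\pi$ and free edges $y=\pm\ell$.

Fix $0<\alpha<1<\beta$. A density $p$ is *admissible* if $\alpha\le p\le\beta$ and $\int p=|\Omega|$. Set
$$\lambda=\min_{p\text{ admissible}}\ \min_{u\in H\setminus\{0\}}\frac{E(u)}{\int pu^2},\qquad B=\beta-\alpha,\qquad\theta=\frac{1-\alpha}{\beta-\alpha}.$$
The minimum is attained, by weak-$*$ compactness of the densities and compactness of $H\subset L^2$. A minimizer $(p,u)$ is an *optimal pair*. We always take $u>0$; Section 3 justifies this. The number $\theta$ is the volume fraction of the heavy material, and $(1-\alpha)/\beta<\theta<1/\beta$.

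### Previous results

Berchio, Falocchi, Ferrero and Ganguly [3] proved the existence of two-valued optimal densities. They obtained monotonicity of eigenfunctions for a restricted class of densities $p=p(y)$. Berchio and Falocchi [2] proved that the Green function is positive for $\sigma\in[0,1)$, and conjectured the same for $\sigma\in(-1,0)$.

The best symmetry result I know of is the main theorem of [1]. It states that, for $\sigma\in[0,1)$ and optimal $u$, the difference $u(x,y)-u(\pi-x,y)$ on $(0,\pi/2)\times\bar I$ is everywhere positive, everywhere negative, or identically zero. The authors conjectured that some optimal pair satisfies both of the following.

* **(X)** $u(x,y)=u(\pi-x,y)$, and $u_x>0$ on $(0,\pi/2)\times\bar I$.
* **(Y)** $y\,u_y>0$ for $0<x<\pi$ and $0<|y|\le\ell$.

Symmetry results for clamped and fully hinged composite plates are due to Colasuonno and Vecchi [6]. Symmetry breaking for composite membranes, in annuli and dumbbells, was found in [5].

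### New results

**Theorem 1 (symmetry).** For all $\sigma\in(-1,1)$, $\ell$, $\alpha$ and $\beta$, every optimal pair satisfies (X). Moreover $u\in C^2(\bar\Omega)$, $u_{xx}<0$ on $(0,\pi)\times\bar I$, and $p=\alpha+B\chi_{\{u>\tau\}}$ for some $\tau>0$.

**Theorem 2 (narrow plates).** Let $\sigma\in[0,1)$ and $\ell\le\theta/9$.

(a) The optimal pair is unique up to scaling $u$, and it is even in $y$.

(b) If also $\beta\ell\le\sigma/3$, then $u_{yy}>0$ on $(0,\pi)\times\bar I$. Hence (Y) holds.

(c) If $\sigma=0$, then $u$ is independent of $y$.

Part (b) proves the full conjecture for the bridge parameters used in [1], namely $\sigma=0.2$, $\alpha=0.5$, $\beta=3$, $\ell=\pi/150$.

**Theorem 3 (symmetry breaking).** Let $\sigma\in[0,1)$, $\alpha\in(0,1)$ and $\beta_0>1$. There is $C_*=C_*(\sigma,\alpha,\beta_0)$ such that, if $\beta\ge\beta_0$ and $\ell\ge C_*\theta$, then no optimal $u$ is even in $y$, and none satisfies $yu_y\ge0$ throughout $\Omega$. In particular the conjecture fails, and the optimal density is not unique.

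Thus the condition $\ell\le\theta/9$ for uniqueness is sharp up to a constant factor. For fixed $\sigma\in(0,1)$ and $\alpha$, and for $\beta\ge\beta_0$, the conjecture is true when $\beta\ell\le\min\{(1-\alpha)/9,\sigma/3\}$ and false when $\beta\ell\ge C_*$. I do not determine the exact transition between these ranges.

These theorems rest on the following result. Its part (a) proves the conjecture of [2].

**Theorem 4.** Let $\sigma\in(-1,1)$.

(a) The Green function of $\mathcal G$ is strictly positive on $((0,\pi)\times\bar I)^2$.

(b) If $0\le f\in L^\infty$ and $f\not\equiv0$, then $u=\mathcal Gf\in C^2(\bar\Omega)$ and $u_{xx}<0$ on $(0,\pi)\times\bar I$.

(c) Suppose in addition that $f=F(y,u)$, with $F$ nondecreasing in $u$ but not necessarily continuous. Then (X) holds, and $-u_{xx}$ is nondecreasing in $x\in(0,\pi/2)$.

## 2. The structure of the Green operator

Write $u_m(y)=\frac2\pi\int_0^\pi u\sin mx\,dx$. Throughout, $s>0$ and $\xi=\sqrt s$. We identify integral operators on $I$ with their kernels.

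Testing with $\phi(y)\sin mx$ shows that $u=\mathcal Gf$ has coefficients $u_m=g_{m^2}f_m$. Here $g_s$ is the Green operator of the coercive form
$$a_s(v,\phi)=\int_I v''\phi''+s^2v\phi-\sigma s(v\phi''+v''\phi)+2\mu s\,v'\phi'$$
on $H^2(I)$. That is, $v=g_sf$ solves
$$(s-\partial_y^2)^2v=f\ \text{ in }I,\qquad v''=\sigma sv,\quad v'''=(1+\mu)sv'\ \text{ at }\pm\ell.\tag{2}$$

The Neumann and Dirichlet Green operators of $s-\partial_y^2$ are $P+Q$ and $P-Q$, where
$$P(y,w)=\frac{\cosh\xi(2\ell-|y-w|)}{2\xi\sinh2\xi\ell},\qquad Q(y,w)=\frac{\cosh\xi(y+w)}{2\xi\sinh2\xi\ell}.$$
On the constant function $1$ they satisfy
$$sQ1=\frac{\cosh\xi y}{2\cosh\xi\ell}\le\frac12,\qquad sP1+sQ1=1.\tag{3}$$
Since $0<\mu<2$, the series $(1-\mu sQ)^{-1}=\sum_n(\mu sQ)^n$ converges on $L^\infty(I)$.

**Lemma 5.** With $Z=(1-\mu sQ)^{-1}P$, we have
$$g_s=\frac{Q}{\mu s}+PZ.\tag{4}$$

*Proof.* Let $v$ solve (2) and put $h=sv-v''$. The boundary conditions become $h-\mu sv=0$ and $(h+\mu sv)'=0$. Hence
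$$h\pm\mu sv=(P\pm Q)(f\pm\mu sh).$$
Adding gives $h=Pf+\mu sQh$, so $h=Zf$. Subtracting gives $\mu sv=Qf+\mu sPh$. ∎

By Bernstein's theorem [8], a function of $s>0$ is completely monotone (CM) exactly when it is the Laplace transform of a positive measure on $[0,\infty)$. The CM functions are closed under sums, products, positive mixtures and finite pointwise limits.

**Lemma 6.** For all $y,w\in\bar I$, the function $s\mapsto sg_s(y,w)$ is CM. Its representing measure $\nu_{y,w}$ gives positive mass to every interval.

*Proof.* For $d\ge0$, the function $e^{-\xi d}/(2\xi)$ is the Laplace transform of $(4\pi t)^{-1/2}e^{-d^2/4t}$. Applying $-d^{-1}\partial_d$ once and twice shows that $e^{-\xi d}$ and $(1+\xi d)e^{-\xi d}$ are CM. (For $d=0$ this is trivial.)

Put $L=2\ell$, $q=e^{-2\xi L}$ and $e_\pm(y)=e^{-\xi(\ell\pm y)}$. Then
$$\xi P(y,w)=\frac12\sum_{k\in\mathbb Z}e^{-\xi|y-w+2kL|},\qquad Q(y,w)=\sum_\pm\frac{e_\pm(y)e_\pm(w)}{2\xi(1-q)}.$$
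So $\xi P$ is CM, and $Q$ is CM with a strictly positive density.

Direct integration gives $sQe_\pm=\frac14(e_\pm+\psi e_\mp)$, where
$$\psi(s)=\frac{\xi L}{\sinh\xi L}=\prod_{j\ge1}\Big(1+\frac{L^2s}{j^2\pi^2}\Big)^{-1}$$
is CM. Thus $sQ^2=\frac14(1+\psi\mathsf R)Q$, where $\mathsf R$ is the reflection $y\mapsto-y$, which commutes with $P$ and $Q$. By (4),
$$sg_s=\frac Q\mu+(\xi P)^2+\mu\sum_{n\ge0}\Big(\frac\mu4\Big)^n(1+\psi\mathsf R)^n\,s^2PQP.$$
It remains to show that the kernel $s^2PQP$ is CM.

Write $Y=\ell\pm y$ and $W=\ell\pm w$, with the same sign. Then
$$2\xi P=e^{-\xi|Y-W|}+\frac{2q}{1-q}\cosh\xi(Y-W).$$
Integrating against $e^{-\xi W}$ over $W\in(0,L)$ gives
$$2\xi Pe_\pm=\Big(Y+\frac1{2\xi}+\frac{Lq}{1-q}\Big)e^{-\xi Y}.$$
Insert this in $PQP$ and expand in powers of $q$:
$$8s^2PQP(y,w)=\sum_\pm\sum_{k\ge0}\Big(c_k\xi+\frac{d_k}2+\frac1{4\xi}\Big)e^{-\xi d_k},$$
where
$$d_k=Y+W+2kL,\qquad c_k=YW+kL(Y+W)+\tbinom k2L^2.$$
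We have $0\le c_k\le(Y+kL)(W+kL)\le d_k^2/4$. Hence, for $d_k>0$,
$$c_k\xi+\frac{d_k}2=\frac{c_k}{d_k}(1+\xi d_k)+\Big(\frac{d_k}2-\frac{c_k}{d_k}\Big)$$
with nonnegative coefficients. If $d_k=0$, then $c_k=0$. So every term of the series is CM. ∎

**Lemma 7.** Let $K=\frac1\mu+\frac2{2-\mu}$, $v=g_sf$ and $r=v''-\sigma sv$. All norms below are sup norms.

(a) We have
$$0<g_s\le\frac{K\coth2\xi\ell}{2\xi^3},\qquad|\partial_yg_s|\le\min\Big\{\xi g_s,\frac K{2s}\Big\},\qquad g_s1\le\frac K{s^2},\qquad\|v''\|\le\frac{2K}s\|f\|.$$

(b) If $\sigma\ge0$, then $K\le3/\mu$ and
$$\frac1{2\mu\cosh\xi\ell}\le s^2g_s1\le\frac1\mu,\qquad\|r\|\le\min\{\ell^2,s^{-1}\}\|f\|,\qquad\|v''\|\le\frac{\|f\|}{\mu s}.$$

*Proof.* (a) Each $X\in\{P,Q\}$ satisfies $0<X\le\coth(2\xi\ell)/(2\xi)$ and $|\partial_yX|\le\min\{\xi X,\frac12\}$. By (3), the positive kernel $Z$ has integral at most $2/((2-\mu)s)$ in either variable. Now use (4) and $v''=sv-Zf$.

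(b) The lower bound comes from the first term of (4). Since $\mu\le1$, (3) gives $sP1\le(1-\mu sQ)1$, so $sZ1\le1$. Therefore $s^2g_s1\le sQ1/\mu+sP1\le1/\mu$.

By (2), $r(\pm\ell)=0$ and
$$-r''+(1+\mu)sr=\mu^2s^2v-f.$$
The right side is bounded by $(1+\mu)\|f\|$. Comparison with $\|f\|/s$ and with $(\ell^2-y^2)\|f\|$ bounds $r$. Finally, $v''=\sigma sv+r$. ∎

## 3. Proofs of Theorems 4 and 1

Let $k_t(x,\rho)=\frac2\pi\sum_m e^{-m^2t}\sin mx\sin m\rho>0$ be the Dirichlet heat kernel of $(0,\pi)$.

The measure $\nu_{y,w}$ has no atom at $0$, since $sg_s\to0$ as $s\to\infty$. It depends vaguely continuously on $(y,w)$, by the continuity theorem for Laplace transforms. Put $\Gamma_t(y,w)=\nu_{y,w}((0,t])>0$, so that $g_s=\int_0^\infty e^{-st}\Gamma_t\,dt$. Lemma 7(a) gives absolute convergence in all the interchanges below.

**Theorem 4(a).** The Green function equals
$$\frac2\pi\sum_mg_{m^2}(y,w)\sin mx\sin m\rho=\int_0^\infty k_t(x,\rho)\,\Gamma_t(y,w)\,dt>0.$$

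**Theorem 4(b).** Lemma 7(a) gives $\|u_m^{(j)}\|\le Cm^{j-4}$ for $j=0,1,2$, so $u\in C^2(\bar\Omega)$. Put $\phi(t,x,w)=\int_0^\pi k_t(x,\rho)f(\rho,w)\,d\rho$. Then
$$u=\int_I\int_0^\infty\phi(t,x,w)\,\Gamma_t(y,w)\,dt\,dw,\qquad-u_{xx}=\int_I\int_0^\infty\phi(t,x,w)\,\nu_{y,w}(dt)\,dw.\tag{5}$$
The second formula proves (b). The first may be differentiated once in $x$ under the integral.

**Theorem 4(c).** We use moving planes [7]. Their use through a Green function in higher order problems appears in [4, 6]. For $0<b\le\pi/2$, consider the property
$$(M_b):\qquad u(x,y)\le u(2b-x,y)\quad\text{on }[0,b]\times\bar I.$$
By strict concavity, $u_x(0,\cdot)>0$ on $\bar I$. So $(M_b)$ holds for small $b$.

Suppose $(M_b)$ holds for some $b<\pi/2$, and fix $w$ such that $f(\cdot,w)$ is not a.e. zero. The function $\phi(t,2b-x,w)-\phi(t,x,w)$ solves the heat equation on $(0,b)$. Its initial datum is nonnegative because $F$ is monotone. It vanishes at $x=b$ and is positive at $x=0$. By the parabolic maximum principle and Hopf's lemma, it is positive on $[0,b)$, and $\phi_x(t,b,w)>0$. Now (5) gives
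$$u(x,y)<u(2b-x,y)\ \text{ on }[0,b)\times\bar I,\qquad u_x(b,\cdot)>0\ \text{ on }\bar I.$$

Choose $\delta>0$ small enough that $u_x>0$ for $|x-b|\le3\delta$. For $b'>b$ close to $b$, the inequality in $(M_{b'})$ holds for $x\ge b-\delta$ by monotonicity. It holds for $x\le b-\delta$ by compactness. Since $(M_b)$ is a closed condition, it holds for all $b\le\pi/2$.

The same argument applies to $u(\pi-x,y)$, so $u$ is symmetric. Strict concavity then gives (X). We also showed that $\phi_x\ge0$ on $(0,\pi/2)$, so $-u_{xx}$ is nondecreasing there by (5). ∎

**Theorem 1.** Let $(p,u)$ be optimal. The compact self-adjoint operator $\sqrt p\,\mathcal G\sqrt p$ has a positive kernel. So its top eigenvalue is simple and we may take $u>0$. Theorem 4(b) applies to $f=\lambda pu$. In particular, the level sets of $u$ have measure zero.

By optimality, $p$ maximizes $\int\tilde pu^2$ over admissible $\tilde p$. The bathtub principle gives $p=\alpha+B\chi_A$, where $A=\{u>\tau\}$, $\tau>0$ and $|A|=\theta|\Omega|$. Hence $f$ is a nondecreasing function of $u$, and Theorem 4(c) applies. ∎

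### Facts used below

From now on $\sigma\in[0,1)$, the pair $(p,u)$ is optimal, and $f=\lambda pu$. Let $H_{\rm sym}\subset H$ be the subspace of functions symmetric about $x=\pi/2$.

Each $f(\cdot,y)$ is a positive mixture of indicators of intervals $(b,\pi-b)$. The sine coefficients of such an indicator vanish for even $m$ and equal $4\cos(mb)/(\pi m)$ for odd $m$. Since $|\cos mb|\le m\cos b$ for odd $m$,
$$|f_m(y)|\le f_1(y),\qquad|f_m(y)|\le\frac{4\lambda\beta}{\pi m}\max u.\tag{6}$$
The density $1$ is admissible, so
$$\lambda\int v^2\le E(v)\quad(v\in H),\qquad\lambda\le\min\{1,\,2\mu\cosh\ell\}.\tag{7}$$
For the bounds on $\lambda$, take $v=\sin x$, and use $1/\lambda\ge\|g_1\|_{L^2\to L^2}\ge\min g_11$.

## 4. Proof of Theorem 2

Assume $\ell\le\theta/9$ and normalize $\max u=1$. A bar over a function denotes its mean over $y\in I$. Since $\cosh\ell<1.007$, (7) gives $\lambda\le2.02\mu$.

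**Step 1: the free boundary.** By Lemma 7(b), and since $u_1\le4/\pi$,
$$\int_If_1\le2\mu\cosh\ell\int_Iu_1\le\frac{16}\pi\mu\ell\cosh\ell.$$
Hence, by (6) and Lemma 7,
$$|u_y|\le\sum_{m\text{ odd}}\frac3{2\mu m^2}\int_If_1\le3\pi\ell\cosh\ell\le9.5\,\ell.\tag{8}$$
In particular, $U(y):=u(\pi/2,y)\ge1-19\ell^2\ge3/4$.

By Theorem 4(c), the function $\varphi(t)=u_x(\frac\pi2(1-t),y)$ is increasing and concave on $[0,1]$, with $\varphi(0)=0$. So, for $0<t\le1$,
$$U=\frac\pi2\int_0^1\varphi\le\frac\pi2\varphi(t)\Big(t+\frac{1-t^2}{2t}\Big).$$
Taking $t=\theta/2$, we get
$$u_x\ge\kappa:=\frac{6\theta}{5\pi}\qquad\text{for }0\le x\le x_*:=\frac\pi2\Big(1-\frac\theta2\Big).\tag{9}$$

Some horizontal section of $A$ has length at least $\pi\theta$. At that height $y_1$ we have $u(\frac\pi2(1-\theta),y_1)\ge\tau$. By (8) and (9), for every $y$,
$$u(x_*,y)\ge\tau+0.3\,\theta^2-19\ell^2>\tau.$$
Thus $A=\{\gamma(y)<x<\pi-\gamma(y)\}$ with $0<\gamma<x_*$. By the implicit function theorem, $\gamma\in C^1$ and $|\gamma'|\le9.5\ell/\kappa<3$.

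**Step 2: a spectral gap.** For $v\in H_{\rm sym}$ we have $v_y(0,y)=v_x(\pi/2,y)=0$ for a.e. $y$. Therefore
$$\sup_xv_y^2\le\frac\pi4\int_0^\pi v_{xy}^2\,dx,\qquad\sup_xv_x^2\le\frac\pi4\int_0^\pi v_{xx}^2\,dx.\tag{10}$$
Suppose also that $\int_\Omega v\sin x=0$. Then $\bar v$ contains only odd modes $m\ge3$, and $\sum m^{-4}<0.015$ over these modes. So
$$|\bar v|^2\le\frac{0.015}{\pi\ell}\int_\Omega v_{xx}^2,\qquad|v-\bar v|^2\le\frac{\pi\ell}2\int_\Omega v_{xy}^2.$$
By Cauchy–Schwarz and (1),
$$\lambda\int pv^2\le2\pi\ell\lambda\sup v^2\le2.02\Big(0.03+\frac{\pi^2\ell^2}2\Big)E(v)\le\frac15E(v).$$
This holds on a subspace of codimension one in $H_{\rm sym}$. The min–max principle therefore gives
$$E(v)-\lambda\int pv^2\ge\frac45E(v)\qquad\text{for }v\in H_{\rm sym}\text{ with }E(u,v)=0.\tag{11}$$

**Step 3: uniqueness.** Let $(\tilde p,\tilde u)$ be another normalized optimal pair, with level $\tilde\tau$ and free boundary $\tilde\gamma$. Write $\tilde u=cu+v$ with $E(u,v)=0$. Note that $\int(\tilde p-p)=0$, and that $(\tilde p-p)(\tilde u-\tilde\tau)\ge0$ pointwise. By (11),
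$$\frac45E(v)\le E(\tilde u)-\lambda\int p\tilde u^2=\lambda\int(\tilde p-p)(\tilde u^2-\tilde\tau^2)\le2\lambda\int(\tilde p-p)(\tilde u-\tilde\tau).$$

Put $\zeta(y)=\tilde u(\gamma(y),y)=c\tau+v(\gamma(y),y)$. In the last integral we may replace $\tilde\tau$ by the constant $\bar\zeta$. By (9) for $\tilde u$, with either order of the endpoints,
$$\int_{\tilde\gamma}^{\gamma}(\tilde u-\bar\zeta)\,dx\le(\zeta-\bar\zeta)(\gamma-\tilde\gamma)-\frac\kappa2(\gamma-\tilde\gamma)^2\le\frac{(\zeta-\bar\zeta)^2}{2\kappa}.$$
Using the symmetry in $x$ and Poincaré's inequality, we obtain
$$\frac45E(v)\le\frac{2\lambda B}\kappa\cdot\frac{4\ell^2}{\pi^2}\int_I\zeta'^2.$$

Now $\zeta'^2=(v_y+\gamma'v_x)^2\le9.5\,(2v_y^2+v_x^2)$. So (10) and (1) give $\int\zeta'^2\le\frac{9.5\pi}{4\mu}E(v)$. Since $B\le1/\theta$ and $\lambda\le2.02\mu$,
$$\frac45E(v)\le32\,\frac{\ell^2}{\theta^2}E(v)\le\frac{32}{81}E(v).$$
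Hence $v=0$, so $\tilde u=u$ and $\tilde p=p$. Reflection in $y$ preserves optimality, so $u$ and $p$ are even. This proves (a).

**Step 4: convexity in $y$.** Fix an odd $m$, and let $s=m^2$, $v=u_m$ and $r=v''-\sigma sv$. The identity $a_s(v,1)=\int f_m$ reads $(1-\sigma^2)s\bar v=\bar f_m/s+\sigma\bar r$. Hence
$$(1-\sigma^2)v''-\sigma\bar f_m/s=(1-\sigma^2)r+\sigma^2\bar r+\sigma(1+\sigma)\mu s(v-\bar v).$$
Since $v$ is even, $\|v-\bar v\|\le\min\{\ell^2\|v''\|/2,\,2\|v\|\}$. By Lemma 7(b), the right side is bounded in absolute value by
$$\|f_m\|\Big[\min\{\ell^2,m^{-2}\}+\sigma(1+\sigma)\min\{\ell^2/2,\,2m^{-2}\}\Big].$$
Each minimum is nonincreasing in $m$ and has integral $2\ell$ over $(0,\infty)$. So its sum over odd $m$ is at most $\ell+\ell^2/2\le19\ell/18$.

Let $V=\sum_m m^{-2}\bar f_m\sin mx$. Using (6) and $|\sin mx|\le m\sin x$, we get
$$(1-\sigma^2)u_{yy}\ge\sigma V-\frac4\pi\cdot\frac{19}{18}\,\lambda\beta\ell\,(1+\sigma+\sigma^2)\sin x.$$
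Under the hypotheses of (b), $\beta\ell\le\min\{1/9,\sigma/3\}$. Treating $\sigma\le1/3$ and $\sigma\ge1/3$ separately gives $\beta\ell(1+\sigma+\sigma^2)\le13\sigma/27$. Thus
$$(1-\sigma^2)u_{yy}\ge\sigma\,(V-0.65\lambda\sin x).\tag{12}$$

Evenness and (8) give $U\ge1-9.5\ell^2\ge0.88$. By concavity, $u(\rho,y)\ge0.88\cdot2\rho/\pi$ for $\rho\le\pi/2$. The function $\bar p$ is nondecreasing on $(0,\pi/2)$ and has mean $1$. For $x\le\pi/2$, Chebyshev's integral inequality now gives
$$\begin{aligned}V(x)&=\int_0^{\pi/2}\min\{x,\rho\}\,\bar f(\rho)\,d\rho\ge0.88\lambda\,\frac2\pi\int_0^{\pi/2}\rho\min\{x,\rho\}\,d\rho\\&=0.88\lambda\,\frac\pi4\Big(x-\frac{4x^3}{3\pi^2}\Big)\ge0.69\lambda\sin x.\end{aligned}$$
The last step uses $\sin x\le x-x^3/6+x^5/120$. Together with (12) and symmetry, this proves (b).

**Step 5: the case $\sigma=0$.** Compose $p$ and $u$ with the map $(x,y)\mapsto(x,(y+\ell)/2)$. By evenness, the new density is admissible and $\int pu^2$ is unchanged. The energy becomes $\int u_{xx}^2+\frac12u_{xy}^2+\frac1{16}u_{yy}^2$. Optimality forces $u_{xy}=0$. Since $u_y(0,y)=0$, we get $u_y\equiv0$. ∎

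## 5. Proof of Theorem 3

Call $u$ *balanced* if it is even in $y$ or satisfies $yu_y\ge0$ in $\Omega$. In both cases $u_1'(0)=0$. We prove two propositions.

**Proposition 8.** There is $\ell_0=\ell_0(\sigma,\alpha,\beta_0)$ such that no optimal $u$ is balanced if $\beta\ge\beta_0$ and $\ell\ge\ell_0$.

**Proposition 9.** For every $\ell_0$ there is $\varepsilon_0=\varepsilon_0(\sigma,\alpha,\ell_0)>0$ such that no optimal $u$ is balanced if $\ell\le\ell_0$ and $\theta\le\varepsilon_0^2\ell$.

Theorem 3 follows with $C_*=\varepsilon_0^{-2}$. For the non-uniqueness, note that an even density has an even first eigenfunction. So every optimal density differs from its reflection, which is also optimal.

### Proof of Proposition 8

Here $c,C$ denote positive constants depending only on $\sigma,\alpha,\beta_0$, and $\ell$ is large. We have $\theta\le\theta_0:=(1-\alpha)/(\beta_0-\alpha)<1$. Suppose $u$ is balanced, and put $\delta=\min u_1>0$.

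**Step 1: a priori bounds.** Lemma 6 gives $m^2g_{m^2}\le g_1$. With (6) and Lemma 7(a), this yields $|u_m|\le u_1/m^2$ and $|u_m'|\le u_1/m$. Using concavity in $x$ for the lower bound on $u$, we get
$$|u_1'|\le u_1,\qquad\tfrac12u_1\sin x\le u\le Cu_1,\qquad\int_0^\pi(u^2+|\nabla u|^2)\,dx\le Cu_1^2.\tag{13}$$

Sobolev's inequality on strips of unit width gives $\int u^2+\sup u^2\le CE(u)$. So, by (7),
$$(1-\alpha)E(u)\le\lambda B\int_Au^2\le C\lambda B\min\{1,\theta\ell\}E(u).$$
Therefore
$$\lambda B\theta\ell\ge c\max\{1,\theta\ell\}.\tag{14}$$

**Step 2: cutting the plate.** Let $\eta=\eta(y)$ be smooth. Expanding $E(\eta u)-E(u,\eta^2u)$ gives the localization formula
$$E(\eta u)-\lambda\int p\eta^2u^2=\int(2\eta'u_y+\eta''u)^2-2\eta'^2u(u_{yy}+\sigma u_{xx})+2\mu\eta'^2u_x^2.\tag{15}$$
Suppose $\eta'$ has compact support in $I$, and $\eta',\eta''$ are bounded by an absolute constant. One integration by parts then bounds the right side by $C\int_{\operatorname{supp}\eta'}\int_0^\pi(u^2+|\nabla u|^2)\,dx\,dy$.

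Let $\Omega^+=(0,\pi)\times(0,\ell)$, and let $E^+$ be the energy integrated over $\Omega^+$. After a reflection we may assume $|A\cap\Omega^+|\le\pi\theta\ell$. Choose a unit interval $J\subset[0,\ell]$ containing a minimum point of $u_1$, a cutoff $\eta$, and a function $v\in H$ as follows.

* If $yu_y\ge0$, take $J=[0,1]$. Let $\eta=0$ for $y\le1/4$ and $\eta=1$ for $y\ge3/4$. Put $v=\eta u$.
* If $u$ is even, take $\eta$ even, with $1-\eta$ supported in the interior of $J\cup(-J)$, and with $\eta=0$ near the midpoint $y_*$ of $J$. Restrict $\eta u$ to $\Omega^+$, translate the piece $0<y<y_*$ by $-\ell$, and extend by zero. The result $v$ lies in $H$, because $H$ imposes no condition at $y=-\ell$.

In both cases, (13) and (15) give
$$E^+(\eta u)-\lambda\int_{\Omega^+}p\eta^2u^2\le C\delta^2.$$
Any $A'\subset\Omega^+$ with $|A'|\le2\pi\theta\ell$ can be moved along with $\eta u$ and enlarged to have measure $\theta|\Omega|$. Testing the definition of $\lambda$ with $v$ then gives
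$$E^+(\eta u)\ge\lambda\int_{\Omega^+}(\alpha+B\chi_{A'})\,\eta^2u^2.$$

Put $c_0=(1-\theta_0)/2$ and
$$S=\{(x,y)\in\Omega^+\setminus A:\ y\notin J,\ c_0<x<\pi-c_0\}.$$
Then $|S|\ge(\pi-1)(1-\theta_0)\ell-\pi\ge c_0\ell$. For any $S'\subset S$ with $|S'|=c_0\theta\ell$, take $A'=(A\cap\Omega^+)\cup S'$. The two inequalities for $E^+(\eta u)$ give $\lambda B\int_{S'}u^2\le C\delta^2$. By (13) and (14),
$$\max\{1,\theta\ell\}\,\inf_{S'}u_1^2\le C\delta^2.\tag{16}$$

**Step 3: contradiction.** Since $u_1\ge\delta$, (16) gives $\theta\ell\le C$. So $|A|\le C$.

Consequently there is a constant $C_1$ such that $S'$ can be chosen with its $y$-coordinates in any given subinterval of $(0,\ell)$ of length $C_1$. By (16) and $|u_1'|\le u_1$,
$$\delta\le u_1\le C\delta\quad\text{on }(0,\ell).$$

Also, since $|A|\le C$, all the heavy material fits in a fixed rectangle on which a fixed test function is at least $1$. Hence $\lambda\le C/(B|A|)\le C/\ell$.

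Now multiply $u_1''''-2u_1''+u_1=f_1$ by a cutoff $\zeta\in C_c^\infty(0,\ell)$ with $0\le\zeta\le1$, $\zeta=1$ on $(1,\ell-1)$, and uniformly bounded derivatives up to order four. Integrating by parts gives
$$(\ell-2)\delta-C\delta\le\int_0^\ell f_1\le C\lambda\delta\int_\Omega p\le C\delta.$$
This is impossible for large $\ell$. ∎

### Proof of Proposition 9

Now $c,C$ depend only on $\sigma,\alpha,\ell_0$, and $\varepsilon=\sqrt{\theta/\ell}$ is small. The idea is to compare the heavy material with a point mass.

Put $\Lambda=\lambda\alpha$ and $E_\Lambda(v)=E(v)-\Lambda\int v^2$. By (7), $\Lambda<1$ and $E_\Lambda\ge(1-\alpha)E$. The Green kernel of the form $b_m(v,\phi)=a_{m^2}(v,\phi)-\Lambda\int_Iv\phi$ is
$$T_m=\sum_{j\ge0}\Lambda^jg_{m^2}^{\,j+1}>0.$$
The reproducing kernel of $(H_{\rm sym},E_\Lambda)$ is
$$T\big((x,y),(\rho,w)\big)=\frac2\pi\sum_{m\text{ odd}}T_m(y,w)\sin mx\sin m\rho.$$
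Write $z_w=(\pi/2,w)$ and $t(w)=T(z_w,z_w)$.

A reproducing kernel attains its maximum on the diagonal, and $T_m(w,w)\le g_{m^2}(w,w)/(1-\alpha)$. With Lemma 7(a), this gives the first bound below, and hence $\int_IT_m(y,w)\,dy\le C$. The second bound then follows from $T_m=g_{m^2}+\Lambda g_{m^2}T_m$:
$$T_m\le C(m^{-3}+\ell^{-1}m^{-4}),\qquad|\partial_yT_m|\le Cm^{-2}.\tag{17}$$
In particular, $t$ is $C$-Lipschitz.

**Step 1: the odd part.** For a kernel $X$ commuting with $\mathsf R$, put $X^\pm(y,w)=X(y,w)\pm X(y,-w)$ on $[0,\ell]^2$. These kernels represent the restrictions of $X$ to even and odd functions, so they respect composition.

We have $P^-\ge0$ and $Q^-=\sinh\xi y\,\sinh\xi w/(\xi\sinh2\xi\ell)\ge0$. By (4),
$$T_m^-\ge0,\qquad T_1^-(y,w)\ge\frac{\sinh y\,\sinh w}{\sinh2\ell}.$$
Setting $y=w=\ell$, and separately dividing by $y$ and letting $y\to0$, we obtain
$$T_1^-(\ell,\ell)\ge c\ell,\qquad\partial_yT_1(0,w)\ge cw/\ell\quad(w\ge0).\tag{18}$$

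**Step 2: the even part.** We claim that $T_m^+(\ell,\ell)\ge T_m^+(0,0)$.

The kernel $T_m^+$ reproduces the space $\{v\in H^2(0,\ell):v'(0)=0\}$ for the form $b_m$ integrated over $(0,\ell)$. The subspace where also $v'(\ell)=0$ has codimension one. The map $y\mapsto\ell-y$ induces an isometry of this subspace, so its reproducing kernel takes the same value at $(0,0)$ and $(\ell,\ell)$. It therefore suffices to show that $|\Phi(\ell)|\ge|\Phi(0)|$, where $\Phi$ spans its orthogonal complement.

Let $s=m^2$, $\omega=\sqrt\Lambda$ and $k_\pm=\sqrt{s\pm\omega}$. We may take
$$\Phi(y)=(\omega+\mu s)\frac{\cosh k_+y}{k_+\sinh k_+\ell}+(\omega-\mu s)\frac{\cosh k_-y}{k_-\sinh k_-\ell}.$$
Indeed, $\Phi$ is even, $(s-\partial_y^2)^2\Phi=\Lambda\Phi$, $\Phi'(\ell)=2\omega$ and $\Phi'''(\ell)=(1+\mu)s\Phi'(\ell)$.

Since $\mu\le1$, we have $\omega+\mu s\ge\mu k_+^2$ and $\omega-\mu s\ge-\mu k_-^2$. Therefore
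$$\Phi(\ell)\pm\Phi(0)\ge\mu\big(h_\pm(k_+)-h_\pm(k_-)\big)>0,$$
where $h_+(k)=k\coth(k\ell/2)$ and $h_-(k)=k\tanh(k\ell/2)$ are increasing. This proves the claim.

Since $2T_m(\ell,\ell)=T_m^+(\ell,\ell)+T_m^-(\ell,\ell)$ and $2T_m(0,0)=T_m^+(0,0)$, Steps 1 and 2 give
$$t(\ell)\ge t(0)+c\ell.\tag{19}$$

**Step 3: concentrated competitors.** For $w\in\bar I$, choose an interval $J_w\subset\bar I$ of length $2\varepsilon\ell$ containing $w$. Put
$$R_w=\{|x-\pi/2|<\pi\varepsilon\ell/2\}\times J_w.$$
Then $|R_w|=\theta|\Omega|$. For points $(x,y),(\rho,y')\in R_w$ and odd $m$,
$$|1-\sin mx\sin m\rho|\le C\min\{m\varepsilon\ell,(m\varepsilon\ell)^2\}.$$
So (17) gives $|T-t(w)|\le C\varepsilon\ell$ on $R_w\times R_w$.

Let $t_*=1/(\lambda B\theta|\Omega|)$, and let $\langle v\rangle$ denote the mean over $R_w$. The density $\alpha+B\chi_{R_w}$ is admissible, so
$$E_\Lambda(v)\ge\lambda B\int_{R_w}v^2\ge\langle v\rangle^2/t_*\qquad(v\in H).$$
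Take $v$ to be the mean of $T(\cdot,z)$ over $z\in R_w$. Then $E_\Lambda(v)$ and $\langle v\rangle$ both equal the mean of $T$ over $R_w\times R_w$. This mean is therefore at most $t_*$, and
$$t(w)\le t_*+C\varepsilon\ell\qquad\text{for all }w\in\bar I.\tag{20}$$

**Step 4: conclusion.** By Theorem 1, $u\in H_{\rm sym}$ attains its maximum at some point $z_{y_0}$. After a reflection, $y_0\ge0$. Normalize $u(z_{y_0})=t_*$. Then $E_\Lambda(u)=\lambda B\int_Au^2\le t_*$.

For $v=u-T(\cdot,z_{y_0})$, the reproducing property and (20) give
$$0\le E_\Lambda(v)=E_\Lambda(u)-2t_*+t(y_0)\le t(y_0)-t_*\le C\varepsilon\ell.\tag{21}$$
In particular $t_*\le t(y_0)$. By (19) and (20),
$$t(0)+c\ell\le t(\ell)\le t(y_0)+C\varepsilon\ell\le t(0)+Cy_0+C\varepsilon\ell.$$
Hence $y_0\ge c\ell$ for small $\varepsilon$.

By (1) and (21), the first sine coefficient of $v$ satisfies
$$|v_1'(0)|^2\le C\int_I\big(\ell^{-1}v_1'^2+\ell\,v_1''^2\big)\le\frac C\ell E_\Lambda(v)\le C\varepsilon.$$
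With (18), for small $\varepsilon$ we obtain
$$u_1'(0)=\frac2\pi\,\partial_yT_1(0,y_0)+v_1'(0)\ge c-C\sqrt\varepsilon>0.$$
So $u$ is not balanced. This proves Proposition 9 and Theorem 3. ∎

## References

1. E. Berchio, A. Falocchi, *About symmetry in partially hinged composite plates*, Appl. Math. Optim. (2021); arXiv:2009.06267.
2. E. Berchio, A. Falocchi, *A positivity preserving property result for the biharmonic operator under partially hinged boundary conditions*, Ann. Mat. Pura Appl. (2021); arXiv:2004.03862.
3. E. Berchio, A. Falocchi, A. Ferrero, D. Ganguly, *On the first frequency of reinforced partially hinged plates*, Commun. Contemp. Math. (2021); arXiv:1904.09173.
4. E. Berchio, F. Gazzola, T. Weth, *Radial symmetry of positive solutions to nonlinear polyharmonic Dirichlet problems*, J. Reine Angew. Math. 620 (2008).
5. S. Chanillo, D. Grieser, M. Imai, K. Kurata, I. Ohnishi, *Symmetry breaking and other phenomena in the optimization of eigenvalues for composite membranes*, Comm. Math. Phys. 214 (2000).
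6. F. Colasuonno, E. Vecchi, *Symmetry in the composite plate problem*, Commun. Contemp. Math. 21 (2019); and *Symmetry and rigidity for the hinged composite plate problem*, J. Differential Equations 266 (2019).
7. B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry and related properties via the maximum principle*, Comm. Math. Phys. 68 (1979).
8. R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012, Chapter 1.
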